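\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of Pettinari's Counterexample to Weak Gibbsianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pettinari's theorem that Weak Gibbsianity fails for a translation-invariant, nearest-neighbor quantum spin system on $\mathbb{Z}^2$. Spins are flipped in parallel along finer and finer grids, and the estimate reduces to one Taylor coefficient and two geometric series. No tree is constructed and no recursion is solved. The argument covers all large squares and a slightly wider range of temperatures.
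\end{abstract}

\section*{Notation}

\begin{notation}[\textbf{Lattice and algebras}]
We write $\Lambda\Subset\mathbb{Z}^2$ for a finite subset and $|\Lambda|$ for its cardinality. A \emph{square of side $L$} is a translate of $\{1,\dots,L\}^2$. The local algebras are $\mathcal{A}_\Lambda=\bigotimes_{i\in\Lambda}M_2(\mathbb{C})$, and $\mathcal{A}$ is the quasi-local algebra that they generate.
\end{notation}

\begin{notation}[\textbf{Spins and computational basis}]
The Pauli matrices at site $i$ are $\sigma_i^x,\sigma_i^y,\sigma_i^z$, and $P_i^z=(\one-\sigma_i^z)/2$ projects onto spin down. We label the computational basis of a region $\Lambda$ by subsets: for $A\subseteq\Lambda$, the vector $|A\rangle$ has spin down on $A$ and spin up on $\Lambda\setminus A$. The projection onto ``all spins in $X$ are up'' is
\[
\Pi_X:=\one_{\{\frac12\}}(m_X^z),\qquad\text{where}\quad m_X^z=\frac{1}{2|X|}\sum_{i\in X}\sigma_i^z .
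\]
\end{notation}

\section{Introduction}

Weak Gibbsianity asks that the restriction of a state to a large box agree with the Gibbs state of that box, up to a factor that is subexponential in the volume. For quantum spin systems the notion was formalized by Jak\v{s}i\'c, Pillet and Tauber \cite{JPT24}. We use the sign convention of \cite{Pet26}.

\begin{defn}[\textbf{Weak Gibbs state}]
Given an interaction $\Phi$ and an inverse temperature $\beta$, set
\[
H_\Lambda=\sum_{X\subseteq\Lambda}\Phi(X),\qquad
Z_\Lambda=\tr[e^{\beta H_\Lambda}],\qquad
\omega_\Lambda=Z_\Lambda^{-1}\tr[e^{\beta H_\Lambda}\,\cdot\,].
\]
A state $\omega$ on $\mathcal{A}$ is \emph{Weak Gibbs} if there are constants $c_\Lambda\geq0$, with $c_\Lambda/|\Lambda|\to0$ along increasing squares, such that
\begin{equation}\label{eq:weak}
e^{-c_\Lambda}\omega_\Lambda(O)\leq\omega(O)\leq e^{c_\Lambda}\omega_\Lambda(O)
\end{equation}
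for all $\Lambda\Subset\mathbb{Z}^2$ and all positive $O\in\mathcal{A}_\Lambda$.
\end{defn}

Equilibrium states of finite-range interactions have this property in one dimension, and in any dimension at high temperature \cite[Theorem 2.11]{JPT24}. Pettinari \cite{Pet26} disproved the conjecture that they always have it. His interaction is
\begin{equation}\label{eq:potential}
\Phi(\{i,j\})=J\,(P_i^z\sigma_j^x+\sigma_i^xP_j^z)\qquad\text{for }|i-j|=1,
\end{equation}
with $J>0$ and $\Phi=0$ on all other sets. As in the Fredrickson--Andersen model \cite{FA84}, a spin can flip only when it has a down neighbor. We prove his result in the following form.

\begin{thm}[\textbf{Failure of Weak Gibbsianity}]\label{thm:main}
Let $\beta>0$, and let $\omega$ be any limit point of the net $(\omega_\Lambda)_{\Lambda\Subset\mathbb{Z}^2}$ for the interaction \eqref{eq:potential}. For every $L\geq1$ and every square $X$ of side $L$,
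\begin{equation}\label{eq:main}
\omega(\Pi_X)\geq\Big(\frac{J\beta}{64}\Big)^{2L^2}\big(2e^{8J\beta}\big)^{-4(L+1)}\,\omega_X(\Pi_X).
\end{equation}
In particular, if $J\beta>64$ and $0<C_{J\beta}<2\ln(J\beta/64)$, then
\begin{equation}\label{eq:failure}
\omega(\Pi_X)\geq e^{C_{J\beta}|X|}\,\omega_X(\Pi_X)
\end{equation}
for all sufficiently large squares $X$, and $\omega$ is not Weak Gibbs.
\end{thm}

The main theorem of \cite{Pet26} states \eqref{eq:failure} along some increasing sequence of squares exhausting $\mathbb{Z}^2$, provided that $J\beta>2^{11/2}6^{1/4}$. Since $2^{11/2}6^{1/4}=64\,(3/2)^{1/4}>64$, it is contained in Theorem \ref{thm:main}.

Pettinari first uses positivity of the matrix elements to reduce the problem to a single transition amplitude, and we keep this reduction. To bound the amplitude, he adapts the method of Bouch \cite{Bou15}, reviewed and extended in \cite{Tas26}. He builds a fractal spanning tree, bounds its diameter, expresses the number of ways to grow it through a product of edge weights, and controls that product by a recursion over all choices of root. Independently, Wesle \cite{Wes26} found a spin-one model in which Weak Gibbsianity and also the weaker regularity property fail. He starts from an occupied boundary layer and bounds a return amplitude recursively, dividing a dyadic square into four smaller ones.

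We also start from a boundary layer, and we share with both works Bouch's idea of branching on many scales. The simplification comes from flipping the spins on a fixed timetable. If $n$ spins are free to flip in any order, then the $n!$ orders cancel the $1/n!$ in the exponential series, and each spin contributes only a factor $J$ times the length of its time slot. The lower bound is therefore an explicit product over sites, and we need neither a counting formula for trees nor an induction on the size of the square. Our timetable uses dyadic grids whose coarser lines are traveled faster. The same geometry appears in Aldous's binary hierarchy model of road networks \cite{Ald14}.

Section \ref{sec:proof} contains the proof, which uses no result from these papers, followed by three remarks.

\section{Proof of the counterexample}\label{sec:proof}

We begin with the positivity properties of the model.

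\begin{rem}[\textbf{Positivity}]\label{rem:positivity}
For neighbors $i,j$, the operator $P_i^z\sigma_j^x$ flips the spin $j$ of $|A\rangle$ if $i\in A$, and annihilates $|A\rangle$ otherwise. So each term of $H_\Lambda$ is a symmetric matrix with nonnegative entries. By the Taylor series, the entries of $e^{sH_\Lambda}$ are nonnegative and nondecreasing in $s\geq0$, and deleting terms from $H_\Lambda$ cannot increase them. Keeping a single intermediate state in a matrix product gives
\begin{equation}\label{eq:chain}
\langle C|e^{(s+s')H_\Lambda}|A\rangle\geq\langle C|e^{s'H_\Lambda}|B\rangle\,\langle B|e^{sH_\Lambda}|A\rangle,\qquad s,s'\geq0 .
\end{equation}
\end{rem}

We will prove \eqref{eq:main} with $\omega_\Lambda$ in place of $\omega$, for all sufficiently large $\Lambda$. Since $\Phi$ is translation invariant, we may choose coordinates in which the square, its enlargement and the frame between them are
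\[
X=\{1,\dots,L\}^2,\qquad Y=\{0,\dots,L+1\}^2,\qquad F=Y\setminus X .
\]
Note that $|F|=4(L+1)$. The next lemma is the reduction of \cite[Section 2]{Pet26}, with a frame of down spins in place of a single one; compare \cite[Lemma 3.2]{Wes26}.

\begin{lem}\label{lem:reduction}
For every finite $\Lambda\supseteq Y$,
\[
\omega_\Lambda(\Pi_X)\geq\big(2e^{8J\beta}\big)^{-|F|}\,\langle F|e^{\beta H_Y}|F\rangle\;\omega_X(\Pi_X).
\]
\end{lem}

\begin{proof}
Delete the bonds between $Y$ and $\Lambda\setminus Y$, and keep in the trace only the configurations that equal $|F\rangle$ on $Y$. These are all up on $X$, so Remark \ref{rem:positivity} gives
\[
\tr[e^{\beta H_\Lambda}\Pi_X]\geq\langle F|e^{\beta H_Y}|F\rangle\,Z_{\Lambda\setminus Y},
\]
where $Z_\emptyset=1$. Next, $H_\Lambda$ differs from $H_X+H_{\Lambda\setminus Y}$ by the bonds that meet $F$. There are at most $4|F|$ of them, each of norm at most $2J$. By the min--max principle they shift each eigenvalue by at most $8J|F|$, whence
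\[
Z_\Lambda\leq e^{8J\beta|F|}\,2^{|F|}\,Z_X\,Z_{\Lambda\setminus Y}.
\]
Divide the first bound by the second. Since $H_X$ annihilates the all-up vector, $Z_X^{-1}=\omega_X(\Pi_X)$, and the claim follows.
\end{proof}

It remains to show that $\langle F|e^{\beta H_Y}|F\rangle$ is exponentially large in $|X|$. To do so, we let the down spins spread from the frame to the whole of $Y$ within the imaginary time $\beta/2$, and then retreat.

\subsection{Spreading along the grids}

\begin{lem}\label{lem:spreading}
Let $A\subseteq B\subseteq Y$, and let $r\geq1$ be an integer. Suppose that every site of $B$ is joined to $A$ by a nearest-neighbor path in $B$ with at most $r$ steps. Then, for every $s>0$,
\[
\langle B|e^{rsH_Y}|A\rangle\geq(Js)^{|B\setminus A|}.
\]
\end{lem}

\begin{proof}
Suppose first that $r=1$, and put $n=|B\setminus A|$. Every site of $B\setminus A$ has a neighbor in $A$, so these sites can be flipped in any of the $n!$ orders. Each order contributes at least $J^n$ to $\langle B|H_Y^n|A\rangle$. Hence
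\[
\langle B|e^{sH_Y}|A\rangle\geq\frac{s^n}{n!}\,\langle B|H_Y^n|A\rangle\geq(Js)^n .
\]
For general $r$, let $A_\ell$ be the set of sites joined to $A$ by a path in $B$ with at most $\ell$ steps, so that $A_0=A$ and $A_r=B$. Apply the first case to each pair $A_{\ell-1}\subseteq A_\ell$ and multiply the bounds, using \eqref{eq:chain}.
\end{proof}

We apply this to the grids shown in Figure \ref{fig:grids}:
\[
G_k:=F\cup\{(x,y)\in X:\ 2^k\text{ divides }x\text{ or }y\},\qquad k\geq0 .
\]
If $2^m>L$, then $Y=G_0\supseteq G_1\supseteq\dots\supseteq G_m=F$. We need two facts about them.
\begin{enumerate}
\item[(a)] \emph{Every site of $G_k$ is joined to $G_{k+1}$ by a path in $G_k$ with at most $2^k$ steps.} Indeed, let $(x,y)\in G_k\cap X$, say with $2^k$ dividing $x$. Move vertically toward the nearest multiple of $2^{k+1}$, and stop on reaching it or the frame.
\item[(b)] \emph{We have $|G_k\cap X|\leq2^{1-k}|X|$.} Indeed, $G_k\cap X$ is the union of $\lfloor L/2^k\rfloor$ rows and as many columns.
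\end{enumerate}

\begin{figure}[htbp]\centering
\begin{tikzpicture}[scale=0.27]
\foreach \k/\q/\x in {3/8/0,2/4/11,1/2/22,0/1/33}{
  \begin{scope}[xshift=\x cm]
    \foreach \a in {0,...,8}{\foreach \b in {0,...,8}{\fill[gray!60] (\a,\b) circle (0.13);}}
    \draw[thick,step=\q] (0,0) grid (8,8);
    \node at (4,-1.4) {$G_{\k}$};
  \end{scope}}
\end{tikzpicture}
\caption{The grids for $L=7$, from $G_3=F$ to $G_0=Y$. The spins on the black lines are down.}
\label{fig:grids}
\end{figure}

\subsection{Lower bound on the Gibbs state}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We pass from $G_{k+1}$ to $G_k$ in $2^k$ time slots, each of length $s_k=\beta/4^{k+1}$. The total time is at most $\sum_{k\geq0}2^ks_k=\beta/2$. By Remark \ref{rem:positivity}, fact (a) and Lemma \ref{lem:spreading},
\[
\langle Y|e^{\frac\beta2H_Y}|F\rangle
\geq\prod_{k=0}^{m-1}\langle G_k|e^{2^ks_kH_Y}|G_{k+1}\rangle
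\geq\prod_{k=0}^{m-1}\Big(\frac{J\beta}{4^{k+1}}\Big)^{|G_k\setminus G_{k+1}|}.
\]
In the last product, each site of $X$ contributes one factor $J\beta$, and one factor $1/4$ for each grid that contains it. By (b), the total number of factors $1/4$ is
\[
\sum_{k\geq0}|G_k\cap X|\leq|X|+\sum_{k\geq1}2^{1-k}|X|=3|X| .
\]
The product is therefore at least $(J\beta/64)^{|X|}$. By \eqref{eq:chain} and the symmetry of $H_Y$,
\begin{equation}\label{eq:return}
\langle F|e^{\beta H_Y}|F\rangle\geq\langle Y|e^{\frac\beta2H_Y}|F\rangle^2\geq\Big(\frac{J\beta}{64}\Big)^{2|X|}.
\end{equation}

Inserting this in Lemma \ref{lem:reduction} gives \eqref{eq:main} for every $\omega_\Lambda$ with $\Lambda\supseteq Y$, and hence for every limit point $\omega$. The boundary factor in \eqref{eq:main} is $e^{-O(L)}$, so \eqref{eq:failure} holds for all large $L$. In particular, it holds along the increasing squares $\{-n,\dots,n\}^2$ from some $n$ on. Since $\omega_X(\Pi_X)>0$, this contradicts the upper bound in \eqref{eq:weak}.
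\end{proof}

\begin{rem}[\textbf{The rate at low temperature}]
Let $\beta\geq\beta_0:=64e/J$. Jensen's inequality for the spectral measure of $H_Y$ in $|F\rangle$, together with \eqref{eq:return} at $\beta_0$, gives
\[
\langle F|e^{\beta H_Y}|F\rangle\geq\langle F|e^{\beta_0H_Y}|F\rangle^{\beta/\beta_0}\geq e^{J\beta|X|/(32e)}.
\]
So \eqref{eq:failure} holds for large squares with any $C_{J\beta}<J\beta/(32e)$. Linear growth in $J\beta$ is the correct order, because $\omega(\Pi_X)/\omega_X(\Pi_X)\leq Z_X\leq(2e^{4J\beta})^{|X|}$.
\end{rem}

\begin{rem}[\textbf{Other dimensions}]
For cubes in $\mathbb{Z}^d$ with $d\geq3$, define $G_k$ by the same condition on the first two coordinates. Facts (a) and (b) are unchanged, and in Lemma \ref{lem:reduction} the constant $8$ becomes $4d$. Hence \eqref{eq:failure} holds with the same threshold and the same rate.
\end{rem}

\begin{rem}[\textbf{Bouch's trees}]
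The timetable also gives Bouch's result \cite{Bou15} that, for some $C$ and arbitrarily large $M$, there is a rooted tree in $\mathbb{Z}^2$ with $M$ edges that can be grown from its root in at least $M!/C^M$ ways. Take a path through all sites of $F$, rooted at one end. Join each site of $X$ to one neighbor that lies in $F$ or is flipped in an earlier slot. This gives a tree with $M=N+4L+3$ edges, where $N=L^2$.

Set $\beta=1$, and suppose that the $p$-th slot has length $\tau_p$ and contains $n_p$ flips. We showed that $\sum_p2\tau_p\leq1$ and $\prod_p\tau_p^{n_p}\geq64^{-N}$. The sites of each slot can be added in any order, so the number of ways to grow the tree is at least
\[
\prod_pn_p!\geq N!\prod_p(2\tau_p)^{n_p}\geq\frac{N!}{32^N},
\]
where the first inequality follows from the multinomial theorem. Since $M!/N!\leq M^{4L+3}=e^{o(N)}$, any $C>32$ works for large $L$.
\end{rem}

\end{document}
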